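# Pearson's equation for k Gaussians: 3k moments suffice and the Galois group is maximal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a general mixture of $k$ univariate Gaussians is determined by its first $3k$ moments. This was conjectured by Améndola, Faugère and Sturmfels. It is optimal for $k\ge2$, and it improves the bound $3k+2$. We also determine the Galois group of the moment equations for every $k$, and the growth of their degree up to an exponential factor.

## 1. Results

For $p=(x,s)\in\mathbb C^2$ (mean and variance) put $q_p(t)=xt+st^2/2$. The moments of a mixture with weights $\lambda_i$ and components $p_i$ are defined by
$$f(t)=\sum_{i=1}^k\lambda_ie^{q_{p_i}(t)}=\sum_{j\ge0}m_j\frac{t^j}{j!}.$$
Everything is homogeneous in $\lambda$, so we do not impose $m_0=1$. Let $K=\mathbb C(\lambda_i,x_i,s_i)$ and $L_j=\mathbb C(m_0,\dots,m_j)\subseteq K^{S_k}$. The model is *algebraically identifiable* at order $j$ if $K/L_j$ is finite. It is *rationally identifiable* at order $j$ if $L_j=K^{S_k}$.

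### Previous work

Améndola, Ranestad and Sturmfels [ARS] proved algebraic identifiability at order $3k-1$. Hence general values of $m_0,\dots,m_{3k-1}$ come from a finite number $D_k$ of unlabelled complex mixtures. Also, the secant variety $\sigma_k(\mathcal G_{1,3k})$ of the Gaussian moment surface is a hypersurface, with an irreducible equation $P_k(m_0,\dots,m_{3k})$.

For $k=2$, Pearson [P] found $D_2=9$, and Lazard [L] proved rational identifiability at order six. The main theorem of Améndola, Faugère and Sturmfels [AFS] describes $P_2$: it has degree $39$, and degree $9$ in $m_6$. They note that Pearson's equation has Galois group $S_9$ over $\mathbb Q$, and they compute $D_3=225$. They conjecture that order $3k$ always gives rational identifiability, and they guess that $D_k=((2k-1)!!)^2$.

The best general bound for rational identifiability was $3k+2$, due to Lindberg, Améndola and Rodriguez [LAR]. The same bound holds for gamma and inverse Gaussian mixtures, and $3k$ is listed as open for all three families in [HRSY]. The numerically computed value $D_4=10350$ [ALR] contradicts the guess for $D_k$. Duff [D] interprets the spirit of that guess as the absence of hidden symmetries in the moment equations. I know of no earlier determination of the Galois group for general $k$.

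### New results

Throughout, $k\ge2$.

**Theorem 1.**

(a) Mixtures of $k$ univariate Gaussians are rationally identifiable at order $3k$, and at no smaller order. The polynomial $P_k$ has degree exactly $D_k$ in $m_{3k}$.

(b) Any one further moment will do: $L_{3k-1}(m_j)=K^{S_k}$ for every $j\ge3k$.

**Theorem 2.** As a polynomial in $m_{3k}$ over $L_{3k-1}$, the polynomial $P_k$ has Galois group $S_{D_k}$. The Galois group on the $k!\,D_k$ labelled solutions is the full wreath product $S_k\wr S_{D_k}$.

**Theorem 3.** We have $D_k\ge(3k-2)D_{k-1}$, and
$$\prod_{j=1}^k(3j-2)\ \le\ D_k\ \le\ \deg P_k\ \le\ \frac1{k!}\binom{3k}{2}^k .$$

Thus $D_k$ and $\deg P_k$ are both $e^{k\log k+O(k)}$, whereas the guess in [AFS] is $e^{2k\log k+O(k)}$. I do not obtain a closed formula for either number.

**Theorem 4.**

(a) Mixtures of $k$ gamma distributions, and mixtures of $k$ inverse Gaussian distributions, are rationally identifiable at order $3k$.

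(b) For Gaussian mixtures in any dimension $n$, algebraic identifiability at order $j$ implies rational identifiability at order $j+1$.

(c) Fix $n$, let $k$ be sufficiently large, and let $j_0$ be the least integer with $\binom{n+j_0}{n}\ge k\binom{n+2}{2}$. Then the least order of algebraic identifiability is $j_0$, and that of rational identifiability is $j_0$ or $j_0+1$.

The proof of Theorem 1(a) is short. It uses a standard argument of differential algebra, familiar from the identifiability theory of ODE models (see [HOPY]). Most of the paper is devoted to Theorem 2. As in Harris [H], we obtain transpositions from simple branching. We then show that they generate the group, using a connectedness argument of Gaffney and Lazarsfeld [GL].

## 2. Heat polynomials

Define $H_j$ by $e^{q_p(t)}=\sum_j H_j(x,s)t^j/j!$. With $\deg x=1$ and $\deg s=2$, the polynomial $H_j$ is homogeneous of degree $j$, and
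$$\partial_xH_j=jH_{j-1},\qquad \partial_sH_j=\tfrac12\partial_x^2H_j,\qquad H_{j+1}=xH_j+jsH_{j-1}.$$

**(F1)** *Consecutive $H_j$ have no common zero except $(0,0)$. The polynomial $H_j(1,w)$ has degree $\lfloor j/2\rfloor$ and simple roots.*

The first claim follows by descending the recurrence if $s\neq0$, and from $H_j(x,0)=x^j$ otherwise. At a double root of $H_j(1,w)$, both $H_j$ and $H_{j-2}$ would vanish, and hence so would $H_{j-1}$.

**(F2)** *Let $n_1+\dots+n_r=N$ and let $p_1,\dots,p_r$ be general. Then the series $t^ae^{q_{p_i}}$, $0\le a<n_i$, form a basis modulo $t^N$.*

This is an open condition. For $s_i=0$ and distinct $x_i$ it is Hermite interpolation.

We also use the standard fact that, in characteristic zero, exponentials of distinct polynomials without constant term are linearly independent over the polynomial ring.

Put $d=3k-1$ and $\ell=d-2$. Identify $\mathbb C^{d+1}$, with basis $e_0,\dots,e_d$, with series modulo $t^{d+1}$ via $e_j\leftrightarrow t^j/j!$. Put $g=(H_0,\dots,H_d)$ and
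$$\Phi:\mathbb C^{3k}\to\mathbb C^{3k},\qquad \Phi(\lambda,p)=\sum_i\lambda_ig(p_i).$$
Its Jacobian determinant is $\pm\Delta(p)\prod\lambda_i^2$, where $\Delta$ is the determinant of the $3k$ vectors $g(p_i),g_x(p_i),g_s(p_i)$. By (F2), $\Delta\not\equiv0$. This recovers the finiteness of $K/L_d$.

Let $T_p=\langle g(p),g_x(p),g_s(p)\rangle$. Identify $V=\langle H_0,\dots,H_d\rangle$ with the dual of $\mathbb C^{d+1}$, so that $\langle u,t^ae^{q_p}\rangle=\partial_x^au(p)$. Note that $\deg u=d$ if and only if $\langle u,e_d\rangle\ne0$.

A nonzero $u\in V$ is nonzero on every line $s=\text{const}$. Its *order* at $p$ is its vanishing order in $x$ along that line. Since $u_s=u_{xx}/2$,
$$\operatorname{Sing}u:=\{u=u_x=u_s=0\}=\{p:u\perp T_p\}=\{p:u\text{ has order}\ge3\text{ at }p\}.$$

**(F3)** *If $0\neq u\in V$, then $\operatorname{Sing}u$ is finite.*

A curve of singular points is not a line $s=\text{const}$. So near a general point of such a curve we could write $u=(x-\xi(s))^nw$, with $n\ge3$ and $w$ nonvanishing. Then $u_{xx}$ vanishes along the curve to order exactly $n-2$, and $u_s$ to order at least $n-1$. This contradicts the heat equation.

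Finally, put $\Pi=\langle e_{d-1},e_d\rangle$. Homogeneity and (F1) give:

**(F4)** *As $p\to\infty$, every limit of $g(p)/|g(p)|$ lies in $\Pi$.*

## 3. One more order: Theorems 1(a) and 4

**Lemma 5.** Let $L\subseteq L'\subseteq K$ be fields of characteristic zero with $L'/L$ algebraic. If a derivation $\mathfrak d$ of $K$ maps $L$ into $L'$, then it maps $L'$ into $L'$.

*Proof.* Let $\xi\in L'$ have minimal polynomial $P=\sum c_aX^a$ over $L$. Then $\mathfrak d\xi=-\sum(\mathfrak dc_a)\xi^a/P'(\xi)\in L'$. ∎

*Proof of Theorem 1(a).* Define a derivation of $K$ by
$$\mathfrak d\lambda_i=\lambda_ix_i,\qquad \mathfrak dx_i=s_i,\qquad \mathfrak ds_i=0.$$
Then $\mathfrak df=\partial_tf$, that is, $\mathfrak dm_j=m_{j+1}$. By Lemma 5 applied to $L_{3k-1}\subseteq L_{3k}$, the field $L_{3k}$ is stable under $\mathfrak d$. It therefore contains every moment.

Consequently any $L_{3k}$-embedding $K\to\overline K$ fixes the whole series $f$. By independence of exponentials, it permutes the triples $(\lambda_i,x_i,s_i)$. So $[K:L_{3k}]=k!$ and $L_{3k}=K^{S_k}$. The degree of $P_k$ in $m_{3k}$ is $[L_{3k}:L_{3k-1}]=D_k$. Optimality follows from $D_k>1$, which is proved in §4. ∎

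*Proof of Theorem 4.* (a) For a gamma component with shape $\alpha$ and scale $\theta$, put $\mathfrak d(\lambda,\theta,\alpha)=(\lambda\alpha\theta,\theta^2,0)$. For an inverse Gaussian component with mean $\mu$ and shape $\eta$, put $\mathfrak d(\lambda,\mu,\eta)=(\lambda\mu,\mu^3/\eta,0)$. The generating functions are
$$(1-\theta t)^{-\alpha}\qquad\text{and}\qquad \exp\Big(\tfrac{\eta}{\mu}\big(1-\sqrt{1-2\mu^2t/\eta}\big)\Big),$$
and differentiation gives $\mathfrak df=\partial_tf$ in both cases. By [HRSY, Theorems 1.1 and 1.2], $K/L_{3k-1}$ is finite and $L_{3k+2}=K^{S_k}$. Lemma 5 gives $L_{3k}=L_{3k+2}$.

(b) Repeat the proof of Theorem 1(a) with the $n$ derivations given on each component by $\mathfrak d_a\lambda=\lambda\mu_a$, $\mathfrak d_a\mu_b=\sigma_{ab}$, $\mathfrak d_a\sigma_{bc}=0$. They satisfy $\mathfrak d_af=\partial f/\partial t_a$.

(c) Counting parameters shows that order $j_0$ is necessary. Set all covariance matrices to zero and all weights to one. Up to nonzero column factors, the Jacobian matrix becomes the matrix of conditions imposed by triple points at the $k$ means on polynomials of degree at most $j_0$. Alexander and Hirschowitz [AH] proved that general triple points in $\mathbb P^n$ impose conditions of maximal rank in all degrees beyond a bound depending only on $n$. So order $j_0$ gives algebraic identifiability for large $k$. Now apply (b). ∎

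## 4. The degree: Theorem 3

**Upper bound.** The affine cone over $\mathcal G_{1,3k}$ has dimension $3$ and degree $\binom{3k}2$ [AFS, §2]. Its $k$-th Cartesian power has degree $\binom{3k}2^k$. Summation maps this power dominantly and generically finitely to $\{P_k=0\}$. The preimage of a general line under summation is an affine linear space, which meets the power in at least $k!\deg P_k$ isolated points. Bézout's inequality gives the bound. The inequality $D_k\le\deg P_k$ follows from §3.

**Lower bound.** For general $a_0,\dots,a_d$ consider
$$\lambda H_j(p)=a_j\qquad(j=\ell,\ell+1,\ell+2).\tag{1}$$
By (F1), the rational function
$$r(w)=\frac{H_\ell H_{\ell+2}}{H_{\ell+1}^2}(1,w)$$
has degree $\ell+1=3k-2$. Each root of $r(w)=a_\ell a_{\ell+2}/a_{\ell+1}^2$ gives one solution of (1) with $p=(x,wx^2)$: the ratio $a_{\ell+1}/a_\ell$ determines $x$, and then $a_\ell$ determines $\lambda$. These solutions are nondegenerate by generic smoothness.

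Now prescribe $m_j=a_j$ for $j<\ell$, and $m_j=\varepsilon^{2\ell-1-2j}a_j$ for $\ell\le j\le d$. Write the last component as $(\lambda\varepsilon^{2\ell-1},x\varepsilon^{-2},s\varepsilon^{-4})$, and let $m_j'$ be the moments of the other $k-1$ components. The equations become
$$m'_j+\varepsilon^{2(\ell-j)-1}\lambda H_j(p)=a_j\quad(j<\ell),$$
$$\varepsilon^{2(j-\ell)+1}m'_j+\lambda H_j(p)=a_j\quad(\ell\le j\le d).$$
At $\varepsilon=0$ they split into (1) and the moment problem for $k-1$ components. Nondegenerate solutions persist for small $\varepsilon\ne0$, and the last component is then distinguished by being far away. They also persist when the target is moved to a general point. Hence $D_k\ge(3k-2)D_{k-1}$. Since $D_1=1$, Theorem 3 follows. ∎

**Lemma 6.** If $j\ge3k$, then $m_j\notin L_d$.

*Proof.* Otherwise all the solutions just constructed have the same $m_j$. Letting $\varepsilon\to0$ shows that $\lambda H_j(p)$ takes the same value on the $3k-2$ solutions of (1). Hence
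$$\chi(w)=\frac{H_jH_\ell^{\,j-\ell-1}}{H_{\ell+1}^{\,j-\ell}}(1,w)$$
is constant on general fibres of $r$, so it is a rational function of $r$.

Take a root $w_1$ of $H_\ell(1,w)$ and a root $w_2$ of $H_{\ell+2}(1,w)$. These two polynomials are coprime, by the recurrence and (F1). So $w_1$ and $w_2$ are simple zeros of $r$, and $\chi$ must have the same order at both. But its order is at least $j-\ell-1\ge2$ at $w_1$, and at most $1$ at $w_2$. ∎

Theorem 2 implies that there is no field strictly between $L_d$ and $K^{S_k}$. So Theorem 1(b) follows from Lemma 6 and Theorem 2. The rest of the paper proves Theorem 2.

## 5. The critical locus

Let $G$ be the monodromy group of $\Phi$, and let $\overline G\subseteq S_{D_k}$ be its action on unlabelled solutions. These are the two Galois groups in Theorem 2 (see [H]). Both are transitive, since the source of $\Phi$ is irreducible.

**Proposition 7.** Let $R$ be an irreducible component of $\{\Delta=0\}$. If $k=2$, assume $R\ne\{x_1=x_2\}$. Such components exist, and at a general point $p\in R$ the following hold.

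1. We have $d\Delta\neq0$, the vectors $g(p_i)$ are independent, and $\sum T_{p_i}$ is a hyperplane $u^\perp$ with $\deg u=d$.
2. Write the linear relation among the $T_{p_i}$, which is unique up to scale, as $\sum_i\big(\alpha_ig(p_i)+dg_{p_i}(v_i)\big)=0$ with $v_i\in\mathbb C^2$. Put $h_i=d_{p_i}\Delta(v_i)$. Then at least two of the $h_i$ are nonzero.
3. $\operatorname{Sing}u=\{p_1,\dots,p_k\}$.

*Proof.* The hypersurface $\{\Delta=0\}$ is invariant under simultaneous translation and weighted scaling of the $p_i$. These groups are connected, so $R$ is invariant too. Its equation therefore involves at least two of the points. For (2), it suffices to show that $h_i\ne0$ whenever the equation involves $p_i$. We may take $i=k$.

Fix general $p_1,\dots,p_{k-1}$, and let $W\subset V$ be the annihilator of $T_{p_1}+\dots+T_{p_{k-1}}$. By (F2), $W$ has a basis
$$u_a=H_{\ell+a}+\text{lower terms}\qquad(a=0,1,2).$$
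As a function of $p_k$, the determinant $\Delta$ is a nonzero multiple of the $x$-Wronskian of $u_0,u_1,u_2$. This Wronskian has degree $3\ell>0$ in $x$, with constant leading coefficient. Let $C\subset\mathbb C^2$ be a component of the fibre of $R$ over $(p_1,\dots,p_{k-1})$. Near a general point it is a graph $x=\xi(s)$.

*Step 1. The $2\times3$ matrix with columns $(u_a,\partial_xu_a)$ has rank two outside a finite set.*

Otherwise its minors have a common factor. Taking parts of top degree, we find a point $(x,s)\ne(0,0)$ at which the vectors $(H_j)$ and $(jH_{j-1})$, for $j=\ell,\ell+1,\ell+2$, are dependent. Both are nonzero by (F1). So $jH_{j-1}=\gamma H_j$ for these $j$, with $\gamma\ne0$ and all the $H_j$ involved nonzero. The recurrence then gives $(j+1)/\gamma=x+\gamma s$ for both $j=\ell$ and $j=\ell+1$. This is impossible.

*Step 2. Proof of (1).*

By Step 1, the orders of nonzero elements of $W$ at a general point of $C$ are $0,1,n$, for some $n\ge3$. Choose $u^\sigma\in W$ of order $n$ at $(\xi(\sigma),\sigma)$, depending holomorphically on $\sigma$. Differentiating $\partial_x^au^\sigma(\xi(\sigma),\sigma)=0$ gives
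$$\partial_x^a\dot u=-\xi'\,\partial_x^{a+1}u-\tfrac12\partial_x^{a+2}u\qquad(a<n)$$
at that point. So $\dot u\in W$ has order exactly $n-2$, which forces $n=3$.

The orders are therefore $0,1,3$. It follows that the Wronskian has a simple zero and that $\sum T_{p_i}=u^\perp$. It also follows that $g(p_k)\notin\sum_{i<k}T_{p_i}$, so the $g(p_i)$ are independent.

If $\deg u^\sigma<d$ for all $\sigma$, then $u$ and $\dot u$ span $\langle u_0,u_1\rangle$. So $u_0$ and $u_1$ both vanish on $C$. This is impossible, because their leading terms are coprime.

This step applies to every component of $\{\Delta=0\}$, so $\Delta$ is squarefree. For $k=2$ it has degree $9$, so there is a component other than $\{x_1=x_2\}$.

*Step 3. Proof of (2).*

Let $\mathrm{ev}_p\in W^*$ be evaluation at $p$. The relation gives $d\,\mathrm{ev}(v_k)=-\alpha_k\mathrm{ev}_{p_k}$. Here $(\alpha_k,v_k)\neq0$ by (F2), and $\mathrm{ev}_{p_k}\ne0$, so $v_k\ne0$.

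Suppose that $h_k=0$ along $C$. Then $v_k$ is tangent to $C$, so the line spanned by $\mathrm{ev}_p$ is constant along $C$. Thus a two-dimensional subspace of $W$ vanishes on $C$. The top-degree part of the equation of $C$ then divides two of $H_{d-2},H_{d-1},H_d$. By (F1) and the recurrence, it divides $x$. So $C$ is a line $x=c$.

An element of $V$ vanishing on $x=c$ is odd in $x-c$, because $\partial_x^{2a}=2^a\partial_s^a$ on $V$. For fixed $c$, such elements form a space of dimension at most $3k/2$. As $c$ varies, their classes fill a subset of $\mathbb P(V)$ of dimension at most $3k/2$. Each has finitely many singular points by (F3). On the other hand, a pencil of them is singular at our general $p_1,\dots,p_{k-1}$. Therefore $2(k-1)+1\le3k/2$, so $k=2$. Invariance of $R$ now gives $R=\{x_1=x_2\}$, which was excluded.

*Step 4. Proof of (3).*

Suppose $u$ has a further singular point $p'$. On a small open subset of $R$ we may take $u$ and $p'$ to be holomorphic in $p$. By (F3), the polynomials $u$ and their scalar multiples sweep out a family of dimension $2k$. Differentiating $u(p_i)=u(p')=0$ shows that its tangent vectors vanish at $p_1,\dots,p_k$ and at $p'$. The elements of $V$ vanishing at $p_1,\dots,p_k$ form a space of dimension exactly $2k$, so all of them vanish at $p'$. Hence, after shrinking the open set,
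$$g(p')=\sum_{i\in I}c_ig(p_i),\qquad c_i\ne0,$$
for a fixed set $I$. Differentiating along $R$ gives
$$dg_{p'}(\dot p')\equiv\sum_{i\in I}c_i\,dg_{p_i}(\dot p_i)\pmod{\langle g(p_1),\dots,g(p_k)\rangle}.$$
The tuple $(\dot p_i)_{i\in I}$ ranges over a space of dimension at least $2|I|-1$. By (1), the right side is a linear function of this tuple with kernel of dimension at most one. The left side lies in a space of dimension at most two. So $|I|\le2$. Since $g$ is injective and $H_0=1$, we have $|I|=2$.

A nontrivial combination of three distinct exponentials $e^q$ therefore vanishes to order at least $d+1\ge6$ at $t=0$. Their Wronskian then vanishes to order at least $4$. But this Wronskian is an exponential times a nonzero polynomial of degree at most $3$, a contradiction. ∎

For $p$ as in Proposition 7 and all $\lambda_i\neq0$, the kernel of $d\Phi$ is spanned by
$$(\dot\lambda_i,\dot p_i)=(\alpha_i,\,v_i/\lambda_i).\tag{2}$$
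Call such a critical point *good* if
$$\sum_ih_i/\lambda_i\ne0\qquad\text{and}\qquad\sum_{i\ne j}h_i/\lambda_i\ne0\ \text{ for every }j.\tag{3}$$
By Proposition 7(2), a general point of $\mathbb C^k\times R$ is good.

At a good point the Jacobian determinant has a simple zero, and the kernel is transverse to the critical locus. So $\Phi$ is a fold there: in local coordinates it is $(z_1,z_2,\dots)\mapsto(z_1^2,z_2,\dots)$. The closure of $\Phi(\mathbb C^k\times R)$ is thus a hypersurface, with tangent hyperplane $u^\perp$ at a general point. We call it a *fold hypersurface*.

Let $\Theta$ be the closure of the set of moment vectors of mixtures with $k-1$ components. It has codimension at least three. The critical points that are not good map into a subvariety of codimension at least two. Indeed, those with some $\lambda_i=0$ map into $\Theta$. If $k=2$ and $x_1=x_2$, then $e^{-x_1t}f$ is even, so the image has dimension at most four in $\mathbb C^6$. The remaining ones lie in codimension at least two in the source.

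## 6. Solutions that escape to infinity

Let $\mathcal J$ be the set of finite limits of $\Phi(y^\nu)$ over sequences $y^\nu\to\infty$ in $\mathbb C^{3k}$. This is Jelonek's non-properness set [J]. It is the projection of the boundary of the graph of $\Phi$ in $\mathbb P^{3k}\times\mathbb C^{3k}$, so it is a proper Zariski closed subset. The map $\Phi$ is finite over its complement.

**Lemma 8.** Suppose that $\mathcal J$ is a smooth hypersurface near $F\notin\Theta$, with tangent hyperplane $u^\perp$ at $F$, and that $\deg u=d$. Let $y^\nu\to\infty$ with $\Phi(y^\nu)\to F$.

(a) The points $p_i^\nu$ are bounded, and all their accumulation points lie in $\operatorname{Sing}u$.

(b) The generating functions $f_\nu$ of the $y^\nu$ converge uniformly near $t=0$, to a function that depends only on $F$.

*Proof.* (a) We pass to subsequences freely and omit the index $\nu$. Since $F\notin\Theta$, each summand $y_i=\lambda_ig(p_i)$ is bounded away from $0$.

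Suppose $p_i\to\infty$. By (F4), $y_i/|y_i|\to w\in\Pi$. Fix $c\in\mathbb C$.

- If $w\in\mathbb Ce_d$, multiply $\lambda_i$ by $1+c/|y_i|$. The new limit is $F+cw$.
- Otherwise, translate $x_i$ by the bounded amount $h=c/(d\cdot y_{i,d-1})$. This multiplies the series $y_i$ by $e^{ht}$. Since $hy_i$ tends to a vector in $\frac cd e_{d-1}+\mathbb Ce_d$, the new limit is $F+ce_d$.

In both cases the new sequence still tends to infinity. Hence $F+\mathbb Ce_d\subset\mathcal J$, contradicting $\langle u,e_d\rangle\ne0$.

So we may assume that $p_i\to p_i^0$ for all $i$. Each $\lambda_i$ tends to $\infty$ or to a nonzero limit, and at least one tends to $\infty$. Replace $\lambda_i$ by $\lambda_i+c$, or replace $p_i$ by $p_i+cv/\lambda_i$ for some $v\in\mathbb C^2$. The new limits trace curves in $\mathcal J$ through $F$, with tangent vectors $g(p_i^0)$ and $dg_{p_i^0}(v)$. Hence $u\perp T_{p_i^0}$.

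(b) Let $\theta_c$ be the flow of $\mathfrak d$. On each component it is
$$(\lambda,x,s)\mapsto(\lambda e^{xc+sc^2/2},\,x+cs,\,s),$$
and it replaces $f(t)$ by $f(t+c)$. Thus
$$\Gamma_\nu(c):=\Phi(\theta_cy^\nu)=\big(f_\nu(c),f_\nu'(c),\dots,f_\nu^{(d)}(c)\big).$$
By continuity of the inverse flow, $\theta_cy^\nu\to\infty$ uniformly for $|c|\le1$.

Since $\deg u=d$, there is a closed polydisc $\Omega=\Omega'\times\Omega''$ centred at $F$ in which $\mathcal J$ is a holomorphic graph $m_d=\omega(m_0,\dots,m_{d-1})$. We may assume that $\omega(\Omega')$ lies in the interior of $\Omega''$. By compactness and the definition of $\mathcal J$, there are numbers $\varepsilon_\nu\to0$ such that
$$\big|f_\nu^{(d)}(c)-\omega\big(f_\nu(c),\dots,f_\nu^{(d-1)}(c)\big)\big|\le\varepsilon_\nu$$
whenever $|c|\le1$ and $\Gamma_\nu(c)\in\Omega$.

Let $\nu$ be large, and move $c$ along a ray from $0$ in the unit disc. By this inequality, $\Gamma_\nu(c)$ can leave $\Omega$ only through $\partial\Omega'\times\Omega''$. While it is in $\Omega$, the derivatives of its first $d$ coordinates are uniformly bounded, since they are themselves coordinates of $\Gamma_\nu$. Hence $\Gamma_\nu(c)\in\Omega$ for $|c|\le c_0$, where $c_0>0$ is independent of $\nu$.

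By Montel's theorem, the $f_\nu$ form a normal family on $|c|<c_0$. Every limit solves $f^{(d)}=\omega(f,\dots,f^{(d-1)})$, with initial values given by $F$. This solution is unique. ∎

## 7. Transpositions

**Proposition 9.** No fold hypersurface $B$ is contained in $\mathcal J$. A small loop around a general point of $B$ acts as a transposition on the unlabelled solutions.

*Proof.* Let $F\in B$ be general, and write $F=\Phi(\lambda,p)$ with $(\lambda,p)\in\mathbb C^k\times R$ good. Then $\Phi$ identifies a neighbourhood of $(\lambda,p)$ in $\mathbb C^k\times R$ with a neighbourhood of $F$ in $B$.

Suppose $B\subset\mathcal J$. Then $\mathcal J=B$ near $F$. Take $y^\nu\to\infty$ with $\Phi(y^\nu)\to F$. After a slight perturbation, the $k$ points of each $y^\nu$ are distinct. By Lemma 8(a) and Proposition 7(3), we may assume that each of them converges to one of $p_1,\dots,p_k$.

If the limits were distinct, the weights would converge, by independence of the $g(p_i)$. So two points $p_a^\nu,p_b^\nu$ have the same limit, say $p_1$. We may assume $(p_a^\nu-p_b^\nu)/|p_a^\nu-p_b^\nu|\to v\ne0$.

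Change their weights by $\pm c/|p_a^\nu-p_b^\nu|$. The moment vectors now converge to
$$F_c=F+c\,dg_{p_1}(v).$$
For small $c$ we have $F_c\notin\Theta$. Since two points collide, the new sequence has no bounded subsequence. Hence $F_c\in\mathcal J$, and so $F_c\in B$.

Write $F_c=\Phi(\lambda(c),p(c))$ with $(\lambda(c),p(c))\in\mathbb C^k\times R$ near $(\lambda,p)$. By Lemma 8(a) and Proposition 7(3), applied at $F_c$, the point $p_1$ is one of the $p_i(c)$. Thus $p_1(c)=p_1$.

At $c=0$ we therefore have $d\Phi(\dot\lambda,\dot p)=dg_{p_1}(v)$ and $\dot p_1=0$. Moving only $p_1$, with velocity $v/\lambda_1$, has the same image under $d\Phi$. The difference of these two tangent vectors is $\gamma$ times the vector (2), with $\gamma\ne0$. Since $p(c)\in R$,
$$0=d\Delta(\dot p)=\gamma\sum_{i\ne1}h_i/\lambda_i.$$
This contradicts (3). Hence $B\not\subset\mathcal J$, and $\Phi$ is finite over a neighbourhood of $F$.

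Since $F$ is general in $B$, every critical point over $F$ is good, and at each of them the image of $d\Phi$ is $T_FB=u^\perp$. By Proposition 7(3), they all have the same set of points. By independence of the $g(p_i)$, they have the same weights. So the unlabelled fibre consists of exactly one fold point, together with regular points. ∎

## 8. The group on unlabelled solutions

Let $X\subset\mathbb C^{d+1}$ be the closure of $\{\lambda g(p)\}$, and let $\widetilde X$ be its normalization. The open subset $m_0\ne0$ is $\mathbb C^*\times\mathbb C^2$. By (F4), its complement in $X$ lies in $\Pi$. Summation extends $\Phi$ from $(\mathbb C^*\times\mathbb C^2)^k$ to $\widetilde X^k$.

**Lemma 10.** Let $E\subset\widetilde X$ be a prime divisor on which $m_0=0$. Then $\Phi$ is étale at a general point of $\widetilde X^{k-1}\times E$.

*Proof.* Normalization is finite, so $E$ dominates $\Pi$. Thus $m_{d-1}$ and $m_d$ are algebraically independent on $E$, and in particular they are units in its local ring. Since $\lambda=m_0$ vanishes on $E$, one of $x,s$ has a pole along $E$. Put $w=s/x^2$.

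*Case 1: $w$ is regular along $E$.* Then $z=1/x$ vanishes on $E$. The quotient
$$\frac{m_d}{m_{d-1}}=\frac{H_d(1,w)}{zH_{d-1}(1,w)}$$
is a unit. So $w|_E$ is a root $c$ of $H_d(1,\cdot)$. By (F1), $v=(w-c)/z$ and $\rho=\lambda z^{1-d}$ are units. In the birational coordinates $(\rho,v,z)$, the moments
$$m_j=\rho z^{d-1-j}H_j(1,c+vz)\qquad(j\le d)$$
are polynomials. At $z=0$, the moments $m_{d-1}$ and $m_d$ are nonzero constant multiples of $\rho$ and $\rho v$. So $\rho,v$ are algebraically independent on $E$, and $E$ is the divisor $z=0$ of this chart. Since $H_{d-2}(1,c)\ne0$, the differential of the chart at $z=0$ has image $\Pi+\mathbb Ce_{d-2}$.

*Case 2: $w$ has a pole along $E$.* Then $s$ has a pole, and so does $s/x$, because $(s/x)^2=sw$. Up to units, $H_{2a}$ is $s^a$ and $H_{2a+1}$ is $xs^a$. Since $m_d/m_{d-1}$ is a unit, $d$ is odd and $v=x$ is a unit.

Put $z=1/s$ and $\lambda=\rho z^{(d-1)/2}$, so that $\rho$ is a unit. The moments are polynomials in $(\rho,v,z)$. To leading order in $z$,
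$$m_d=d!!\,\rho v,\quad m_{d-1}=(d-2)!!\,\rho,\quad m_{d-2}=(d-2)!!\,\rho vz,\quad m_{d-3}=(d-4)!!\,\rho z,$$
and the other moments are $O(z^2)$. Again $E$ is the divisor $z=0$. The differential there has image $\Pi+\mathbb C\big((d-2)v\,e_{d-2}+e_{d-3}\big)$, which tends to $\Pi+\mathbb Ce_{d-2}$ as $v\to\infty$.

By (F2), the space $T_{p_1}+\dots+T_{p_{k-1}}$ for general points is complementary to $\Pi+\mathbb Ce_{d-2}$. In both cases it is therefore complementary to the image of the differential at a general point of $E$. ∎

**Proposition 11.** $\overline G=S_{D_k}$.

*Proof for $k\ge3$.* Let $N\trianglelefteq\overline G$ be generated by the conjugates of the transpositions in Proposition 9. A transitive group generated by transpositions is the full symmetric group. So it suffices to prove that $N$ is transitive.

Let $Y$ be the normalization of the projectivization of the cone $X^k$. The map $\Phi$ induces a dominant rational map $\varphi:Y\dashrightarrow\mathbb P^d$ with the same monodromy. The $N$-orbits define an intermediate cover of a dense open subset of $\mathbb P^d$. Let $Z$ be the normalization of $\mathbb P^d$ in this cover. Then $\varphi$ factors as
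$$Y\overset{\psi}{\dashrightarrow}Z\overset{\pi}{\longrightarrow}\mathbb P^d,$$
where $Z$ is irreducible, normal and projective, and $\pi$ is finite. The degree of $\pi$ is the number of $N$-orbits. By construction, $\pi$ is étale over the general point of every fold hypersurface.

The map $\psi$ is defined at the general point of every prime divisor of $Y$. A component of $\{\Delta=0\}$ dominates a fold hypersurface, because $k\geq3$. At the general point of any other prime divisor, $\varphi$ is étale, by the Jacobian formula and Lemma 10. Ramification indices multiply, so $\pi$ is étale at the image of that point. Thus, outside a closed subset of $Y$ of codimension at least two, $\psi$ is defined and takes values in the étale locus of $\pi$.

A general complete intersection curve $C\subset Y$ is irreducible and avoids this subset, and $\varphi|_C$ is nonconstant. We use the Fulton–Hansen theorem [FH]: if a morphism from an irreducible projective variety to $\mathbb P^d\times\mathbb P^d$ has image of dimension greater than $d$, then the preimage of the diagonal is connected. Applied to $C\times Z$, it shows that
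$$\{(y,z)\in C\times Z:\varphi(y)=\pi(z)\}$$
is connected.

The graph of $\psi|_C$ is closed in this set. It is also open, because $\pi$ is étale along $\psi(C)$. So the graph is the whole set. A fibre of $\pi$ therefore consists of a single étale point, and $\deg\pi=1$.

*Proof for $k=2$.* Set $m_0=1$. The nine solutions correspond to the roots $z=(x_1-m_1)(x_2-m_1)$ of Pearson's polynomial [AFS, §§3–4]. When the third, fourth and fifth cumulants are $1,0,\tau$, this polynomial is
$$8z^9+12z^6+24\tau z^5-6\tau^2z^4+96z^3-24\tau z^2-8.$$
As $\tau\to\infty$, five roots satisfy $z^5\sim3\tau^2/4$. For the other four, $\tau z^2$ tends to one of the two distinct roots of $6y^2+24y+8$. So the roots are distinct for large $|\tau|$, and a large loop induces a permutation whose order is divisible by $5$.

A transitive imprimitive group of degree nine lies in $S_3\wr S_3$, which has order $6^4$. Hence $\overline G$ is primitive. It contains a transposition by Proposition 9, so it equals $S_9$. ∎

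## 9. The group on labelled solutions

**Proposition 12.** Some element of $G$ exchanges two components of one mixture and fixes all labellings of all the other mixtures.

*Proof.* Put $Q=t+\beta t^2/2$, and consider
$$f=e^{q_p}\Big(a\cosh(\sqrt\delta\,Q)+b\,\frac{\sinh(\sqrt\delta\,Q)}{\sqrt\delta}\Big)+\sum_{i\ge3}\lambda_ie^{q_{p_i}}.\tag{4}$$
For $\delta\ne0$ this is a mixture with
$$p_{1,2}=p\pm\sqrt\delta\,(1,\beta),\qquad \lambda_{1,2}=\tfrac12\big(a\pm b/\sqrt\delta\big).$$
Truncating (4) modulo $t^{d+1}$ gives a polynomial map $\Psi$ of the $3k$ parameters $(p,a,b,\beta,\delta,(\lambda_i,p_i)_{i\ge3})$. At $\delta=0$, the function (4) is
$$f_0=(a+bQ)e^{q_p}+\sum_{i\ge3}\lambda_ie^{q_{p_i}}.$$

Fix a general parameter point with $\delta=0$. The derivatives of $\Psi$ in the parameters other than $\delta$ span the series $t^je^{q_p}$ for $j\le4$, together with the $T_{p_i}$ for $i\ge3$. By (F2), this span is a hyperplane $u^\perp$, where $\deg u=d$ and $u$ has order exactly $5$ at $p$. The polynomial $u$ does not depend on $\beta$. We have
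$$\langle u,\partial_\delta\Psi\rangle=\big\langle u,(aQ^2/2+bQ^3/6)e^{q_p}\big\rangle=\tfrac{b\beta^2}{8}\,\partial_x^5u(p)+\tfrac{b\beta^3}{48}\,\partial_x^6u(p)\ne0.$$

So $\Psi$ is a local isomorphism, and the closure $B'$ of $\Psi(\{\delta=0\})$ is a hypersurface. It lies in $\mathcal J$, because $\lambda_{1,2}\to\infty$ as $\delta\to0$. By Proposition 9, it is not a fold hypersurface. Hence the image $F\in B'$ of our general parameter point lies outside the closure of the critical values, and Lemma 8 applies at $F$.

Now vary only $\delta$. This gives a disc through $F$ transverse to $B'$. The labelled solutions over the punctured disc are convergent Puiseux series in $\delta$. A bounded solution tends to a regular point of $\Phi$, so a loop around $\delta=0$ fixes it. The same loop exchanges the first two components of (4). It remains to show that every unbounded solution is a labelling of (4).

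By Lemma 8(a), the points of an unbounded solution converge. By Lemma 8(b), its generating function has the same limit as (4), namely $f_0$. Group its summands according to their limit points. The group with limit point $p^0$ sums to $e^{q_{p^0}}$ times a Puiseux series in $\delta$ with coefficients in $\mathbb C[t]$. By independence of exponentials, no group contains negative powers of $\delta$, and each group tends to the corresponding term of $f_0$.

A group with a single summand tends to a constant multiple of its exponential. So at least two summands tend to $p$, and at least one tends to each $p_i$ with $i\ge3$. This accounts for all $k$ summands.

Write the two points tending to $p$ as $p'\pm(\xi,\eta)$. Their contribution has the form
$$e^{q_{p'}}(a'\cosh Q'+b'\sinh Q'),\qquad Q'=\xi t+\eta t^2/2,$$
where $p'\to p$ and $(\xi,\eta)\to0$. Comparing the coefficients of $1,t,t^2$ gives $a'\to a$, $b'\xi\to b$ and $b'\eta\to b\beta$.

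So this solution has the form (4), with $(p,a,b,\beta,\delta)$ replaced by $(p',a',b'\xi,\eta/\xi,\xi^2)$, and all its parameters tend to our fixed parameter point. Since $\Psi$ is locally injective, it is a labelling of (4). ∎

*Proof of Theorem 2.* The labelled fibre consists of $D_k$ free $S_k$-orbits. The group $G$ commutes with relabelling, so
$$G\subseteq S_k\wr S_{D_k}=S_k^{D_k}\rtimes S_{D_k}.$$
By Proposition 12, $G$ contains a transposition in one factor of $S_k^{D_k}$.

Since $G$ is transitive, the stabilizer of the corresponding orbit induces the whole group $S_k$ on that orbit. The conjugates of the transposition under this stabilizer therefore generate the whole factor. Transitivity then gives every factor, so $S_k^{D_k}\subseteq G$. The quotient is $S_{D_k}$ by Proposition 11. This proves Theorem 2, and with it Theorem 1(b). ∎
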